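\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HNF}{HNF}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{algorithm}[lemma]{Algorithm}

\title{An explicit list of the reflexive simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

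\begin{document}

\begin{abstract}
We give a classification algorithm for the reflexive simplices of any
dimension, with a short and self-contained proof.
It replaces the search in Ghirlanda's algorithm by a list in closed form:
for a fixed unit fraction partition, the simplices with numbered vertices
correspond to free choices of integers in explicit ranges.
We also give short proofs of his results on automorphisms of abelian groups
and on Picard groups of fake weighted projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope in $\Q^n$ with the origin as an interior point is called
\emph{reflexive} if each facet lies in a hyperplane $f=-1$, where $f$ is an
integral linear form.
The notion is due to Batyrev~\cite{B}, and the classifications in dimensions
three and four are due to Kreuzer and Skarke~\cite{KS3,KS4}.
For \emph{reflexive simplices}, Ghirlanda~\cite[Algorithm~4.17]{Gh} gave a
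classification algorithm that is valid in all dimensions and fast enough to
reach dimension six.
He builds the degree matrix of a simplex row by row. The proof rests on
generators for the automorphisms of abelian groups, a generation criterion in
terms of minors, a formula for the Picard group, and procedures for
normalizing and combining rows.

This note solves the same problem without any of these tools.

\begin{theorem}\label{thm:main}
For every $n\ge1$, Algorithm~\ref{algo} terminates and returns exactly one
member of each unimodular equivalence class of $n$-dimensional reflexive
simplices. It computes at most $2\,(n+1)!$ Hermite normal forms per simplex
returned.
\end{theorem}

Running his algorithm, Ghirlanda found $220\,794$ classes for $n=5$ and
$309\,019\,970$ classes for $n=6$, see~\cite[Classification~1.1]{Gh}.
We have not run a program, so these two figures still rest on his
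computation and are not verified here.
Remark~\ref{rem:cost} compares the work done by the two algorithms, and
Example~\ref{ex:three} recovers the known figures for $n=2,3$ by hand.

The proof has three steps. Reflexive simplices with given barycentric
coordinates $1/u_0,\dots,1/u_n$ of the origin correspond to the subgroups of
one finite abelian group (Proposition~\ref{prop:lattices}).
The $p$-primary part of this group has an explicit basis, found by deleting
the two $u_i$ most divisible by $p$ (Lemma~\ref{lem:primary}).
In this basis, each subgroup has a unique echelon matrix, whose entries can be
chosen freely (Proposition~\ref{prop:echelon}).

The first step is Batyrev's, see \cite[Sec.~5.4]{B} and
\cite[Sec.~6.2]{B2}, and the third is a version of Birkhoff's standard
bases~\cite{Bi}, see also~\cite{Bu}; we prove both.
Earlier algorithms find the possible lattices by a search, through triangular
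factorizations in \cite[Sec.~3.5]{KS3} and through matrices in Hermite normal
form in the work of Conrads~\cite{Co} and B\"auerle~\cite{Ba}.
Invariant factors of the closely related symmetry groups of Fermat polynomials
are computed in~\cite{Al}.
What we add is the observation that the elementary second step joins Batyrev's
reduction to Birkhoff's bases and makes the search unnecessary.
Once the $u_i$ are fixed, no congruence is solved, no Smith normal form is
computed, and no candidate is tested for reflexivity or primitivity.

In toric geometry, reflexive simplices correspond to the Gorenstein
\emph{fake weighted projective spaces (fwps)}; an fwps is a $\Q$-factorial
projective toric variety of Picard number one.
Thus Theorem~\ref{thm:main} can be restated as follows.

\begin{corollary}
The face fans of the simplices returned by Algorithm~\ref{algo} define each
$n$-dimensional Gorenstein fwps exactly once, up to isomorphism.
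\end{corollary}

The last section, which is not needed for Theorem~\ref{thm:main}, contains
short proofs of the two further theorems of~\cite{Gh}.

\tableofcontents

\section{Subgroups of finite abelian \texorpdfstring{$p$}{p}-groups}

In this section we list the subgroups of a finite abelian $p$-group without
repetition, following the idea of~\cite{Bi}.
Fix a prime $p$, a finite set $I$ of integers and powers $q_i\ge1$ of $p$ for
$i\in I$. Set
\[
A\ \coloneqq\ \bigoplus_{i\in I} q_i^{-1}\Z\ \subseteq\ \Q^I .
\]
The subgroups of $A/\Z^I$ correspond to the lattices
$\Z^I\subseteq B\subseteq A$.

\begin{construction}\label{constr:echelon}
Choose a divisor $m_i$ of $q_i$ for each $i\in I$.
Write $j\prec i$ if $m_j>m_i$, or if $m_j=m_i$ and $j<i$.
For each pair $j\prec i$ choose an integer $k_{ji}$ with
\[
0\le k_{ji}<\frac{d_{ji}}{m_i},
\qquad\text{where}\quad
d_{ji}\coloneqq
\begin{cases}
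\min(q_i,m_j), & j<i,\\
\min(q_i,m_j/p), & i<j.
\end{cases}
\]
Note that $m_i$ divides $d_{ji}$.
The \emph{echelon matrix} given by these choices has the rows
\[
g_j\ \coloneqq\ \frac{1}{m_j}\,e_j+\sum_{i\succ j}\frac{k_{ji}}{d_{ji}}\,e_i,
\qquad j\in I .
\]
\end{construction}

\begin{proposition}\label{prop:echelon}
Passing to the lattice generated by the rows is a bijection from the echelon
matrices to the lattices $\Z^I\subseteq B\subseteq A$.
\end{proposition}

\begin{proof}
The rows $g_j$ lie in $A$. The vectors $m_jg_j$ form an integer matrix that is
unitriangular with respect to $\prec$, so the rows generate a lattice
containing $\Z^I$.

We show by induction on $|I|$ that every $B$ has exactly one echelon basis,
the case $I=\varnothing$ being trivial.
Let $m$ be the largest denominator of a coordinate of a vector of $B$, and let
$j$ be the least index at which it occurs.
Then the $j$-th coordinates of $B$ form the group $m^{-1}\Z$.
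By induction, $B'\coloneqq\{x\in B;\ x_j=0\}$ has a unique echelon basis
$(g_i)_{i\ne j}$.
This basis is triangular with diagonal entries $1/m_i$. Hence the coset
$\{x\in B;\ x_j=1/m\}$ of $B'$ has exactly one member $g_j$ whose $i$-th
coordinate lies in $[0,1/m_i)$ for all $i\neq j$, and $B=\Z g_j\oplus B'$.
All denominators in $B$ divide $m$, and those at indices $i<j$ divide $m/p$.
So, with $m_j\coloneqq m$, the index $j$ is first for $\prec$, and $g_j$ has
the shape required in Construction~\ref{constr:echelon}.
This proves existence.

Now take any echelon basis of $B$, and let $l$ be its first index for $\prec$.
All its entries have denominator at most $m_l$, with equality at the position
$(l,l)$ and strict inequality in the columns $i<l$.
Thus $l=j$ and $m_l=m$.
The other rows vanish in column $j$, so they form the echelon basis of $B'$,
and row $j$ is the vector $g_j$ found above.
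\end{proof}

\section{Listing the reflexive simplices}

We first translate reflexive simplices into lattices, then write these
lattices down, and finally remove the numbering of the vertices.
A simplex with numbered vertices is recorded as the matrix
$P=[v_0,\dots,v_n]$ having the vertices as its columns.

\begin{notation}
A \emph{unit partition} is a tuple $u=(u_0,\dots,u_n)$ of positive integers
with $1/u_0+\dots+1/u_n=1$. We associate with it the row vectors
$r_i\coloneqq u_ie_i-(1,\dots,1)$ and two lattices of rank $n$:
\[
L_u\ \coloneqq\ \langle r_0,\dots,r_n\rangle
\ \subseteq\
K_u\ \coloneqq\
\Bigl\{x\in\Z^{n+1};\ \frac{x_0}{u_0}+\dots+\frac{x_n}{u_n}=0\Bigr\}.
\]
\end{notation}

\begin{proposition}\label{prop:lattices}
Let $P$ be an integer $n\times(n+1)$ matrix of rank $n$ with row
lattice~$\Lambda$. The columns of $P$ are the vertices of a reflexive simplex
if and only if $L_u\subseteq\Lambda\subseteq K_u$ for some unit partition $u$.
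In this case, the $1/u_i$ are the barycentric coordinates of the origin, and
we call $u$ the \emph{type} of $P$.
\end{proposition}

\begin{proof}
Suppose that the simplex is reflexive, and write $0=\sum\beta_jv_j$ with
$\beta_j>0$ and $\sum\beta_j=1$.
Let $f_i$ be the integral form with $f_i(v_j)=-1$ for $j\ne i$, and set
$u_i\coloneqq f_i(v_i)+1$.
Applying $f_i$ to the relation gives $u_i\beta_i=1$.
So $u$ is a unit partition, the relation says $\Lambda\subseteq K_u$, and
$r_i=f_iP$ lies in $\Lambda$.

Conversely, $\Lambda\subseteq K_u$ says $\sum v_j/u_j=0$.
As $P$ has rank $n$, its columns are then the vertices of a simplex in which
the origin has the positive barycentric coordinates $1/u_j$.
Writing $r_i\in\Lambda$ as $f_iP$, we obtain an integral form $f_i$ that
equals $-1$ on the facet opposite to $v_i$.
\end{proof}

\begin{construction}\label{constr:lattice}
Let $u$ be a unit partition. For each prime $p$ dividing $u_0\cdots u_n$, let
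$q_i$ be the largest power of $p$ dividing $u_i$.
Fix indices $a\ne b$ such that $q_a\ge q_b\ge q_i$ for all $i$ in
$I_p\coloneqq\{0,\dots,n\}\setminus\{a,b\}$.
Since $q_i$ divides both $u_i$ and $u_b$, we have a homomorphism
\[
\varphi_p\colon\ A_p\coloneqq\bigoplus_{i\in I_p}q_i^{-1}\Z\ \to\ K_u,
\qquad
x\ \mapsto\ \sum_{i\in I_p}x_i\,(u_ie_i-u_be_b).
\]
Now choose for each $p$ an echelon matrix for $(q_i)_{i\in I_p}$.
Let $\Lambda$ be the lattice generated by $r_0,\dots,r_n$ and the images of
the rows of these matrices under the respective~$\varphi_p$.
\end{construction}

\begin{theorem}\label{thm:list}
Each lattice $L_u\subseteq\Lambda\subseteq K_u$ arises in
Construction~\ref{constr:lattice} from exactly one choice of echelon matrices.
\end{theorem}

The proof needs one lemma, which describes the finite group $K_u/L_u$.

\begin{lemma}\label{lem:primary}
The group $K_u/L_u$ has order dividing $u_0\cdots u_n$, and $\varphi_p$
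induces an isomorphism from $A_p/\Z^{I_p}$ onto its $p$-primary part.
\end{lemma}

\begin{proof}
Consider the homomorphism
\[
\pi\colon K_u\to
T\coloneqq\Bigl\{y\in\bigoplus_{i=0}^n u_i^{-1}\Z/\Z;\ \sum y_i=0\Bigr\},
\qquad
x\mapsto\Bigl(\frac{x_0}{u_0},\dots,\frac{x_n}{u_n}\Bigr).
\]
It is onto, since we can choose representatives of the $y_i$ with sum zero.
Its kernel consists of the vectors $\sum k_iu_ie_i$ with $k_i\in\Z$ and
$\sum k_i=0$. Such a vector equals $\sum k_ir_i$ and so lies in $L_u$.
Moreover, $\pi(r_i)=-z$ for all $i$, where $z\coloneqq(1/u_0,\dots,1/u_n)$.
Hence $K_u/L_u\cong T/\langle z\rangle$, which gives the first claim.

The $p$-primary part is $T_p/\langle z_p\rangle$, where $T_p$ consists of the
$y\in T$ with $q_iy_i=0$ for all $i$, and $z_p$ is the $p$-component of $z$.
The $i$-th coordinate of $z_p$ has order $q_i$, so both $z_p$ and its $a$-th
coordinate have order $q_a$.
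Thus each class in $T_p/\langle z_p\rangle$ has exactly one representative
with $y_a=0$.
In such a representative, the $y_i\in q_i^{-1}\Z/\Z$ with $i\in I_p$ are
arbitrary, because $q_i\mid q_b$, and $y_b$ is minus their sum.
So $\pi\circ\varphi_p$ maps $A_p/\Z^{I_p}$ bijectively onto these
representatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Giving $\Lambda$ amounts to giving a subgroup of $K_u/L_u$, that is, one
subgroup of each primary part.
By Lemma~\ref{lem:primary} and Proposition~\ref{prop:echelon}, each subgroup
of the $p$-primary part is generated by the images under $\varphi_p$ of the
rows of exactly one echelon matrix.
\end{proof}

We write $\HNF(P)$ for the basis in Hermite normal form of the row lattice of
a matrix $P$, and $P_\sigma$ for $P$ with its columns permuted by $\sigma$.
Let $S_u$ be the group of permutations of $\{0,\dots,n\}$ that fix the
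tuple~$u$.

\begin{algorithm}[Classification of the reflexive simplices]\label{algo}
\emph{Input:} an integer $n\ge1$.
\begin{enumerate}
\item List the unit partitions with $u_0\le\dots\le u_n$, choosing the entries
successively. With $\rho_k\coloneqq1-\sum_{i<k}1/u_i$, the conditions on the
integers $u_k$ are
\[
\frac1{\rho_k}<u_k\le\frac{n+1-k}{\rho_k}\quad(k<n),
\qquad u_n=\frac1{\rho_n}.
\]
\item For each $u$, form the set $X_u$ of the bases in Hermite normal form of
the lattices from Construction~\ref{constr:lattice}.
\item For each $u$, as long as $X_u$ is not empty, output some $P\in X_u$ and
delete from $X_u$ the matrices $\HNF(P_\sigma)$ with $\sigma\in S_u$.
\end{enumerate}
\emph{Output:} the vertex matrices of the $n$-dimensional reflexive simplices,
one for each unimodular equivalence class.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~(1) is finite. It misses no ascending unit partition, because $\rho_k$ is
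a sum of $n+1-k$ unit fractions, the largest being $1/u_k$.
By Proposition~\ref{prop:lattices} and Theorem~\ref{thm:list}, the set $X_u$
consists precisely of the vertex matrices of type $u$ in Hermite normal form,
and step~(2) produces each of them once.

Two vertex matrices $P,P'$ define equivalent simplices if and only if
$P'=UP_\sigma$ for some $U\in\GL_n(\Z)$ and some $\sigma$, that is,
$\HNF(P')=\HNF(P_\sigma)$. Their types then differ by $\sigma$.
So each class has exactly one ascending type $u$, and its members in $X_u$
form a set $\{\HNF(P_\sigma);\ \sigma\in S_u\}$.
Step~(3) outputs one matrix from each such set.

If $c_u$ is the number of classes of type $u$, then step~(2) computes
$|X_u|\le|S_u|\,c_u$ Hermite normal forms, and step~(3) computes $|S_u|\,c_u$.
\end{proof}

\begin{remark}\label{rem:cost}
The last step of Ghirlanda's algorithm, as specified in
\cite[Definition~4.14, Procedure~4.16]{Gh}, takes a minimum over $|S_u|$
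Hermite normal forms for every candidate of type $u$.
That step alone thus involves at least $|S_u|\,c_u$ of them, whereas the whole
of Algorithm~\ref{algo} involves at most $2\,|S_u|\,c_u$, those of step~(2)
being of matrices with more rows.
This compares operation counts, not measured running times.
Our step~(3) is the usual sieve for orbits, which is also used
in~\cite[Sec.~3]{Gh2}.
\end{remark}

\begin{example}\label{ex:three}
For $n=2$, the unit partitions $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ have the groups
$K_u/L_u=0$, $\Z/2$, $\Z/3$. This gives $1+2+2=5$ triangles.
For $n=3$, we obtain the following.
\[
\begin{array}{lccc|lccc}
u & K_u/L_u & |X_u| & c_u & u & K_u/L_u & |X_u| & c_u\\ \hline
(2,3,7,42) & 0 & 1 & 1 & (2,4,8,8) & \Z/2\oplus\Z/4 & 8 & 8\\
(2,3,8,24) & \Z/2 & 2 & 2 & (2,5,5,10) & \Z/5 & 2 & 2\\
(2,3,9,18) & \Z/3 & 2 & 2 & (2,6,6,6) & (\Z/2)^2\oplus\Z/3 & 10 & 6\\
(2,3,10,15) & 0 & 1 & 1 & (3,3,4,12) & \Z/3 & 2 & 2\\
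(2,3,12,12) & \Z/6 & 4 & 4 & (3,3,6,6) & (\Z/3)^2 & 6 & 5\\
(2,4,5,20) & \Z/2 & 2 & 2 & (3,4,4,6) & \Z/2 & 2 & 2\\
(2,4,6,12) & (\Z/2)^2 & 5 & 5 & (4,4,4,4) & (\Z/4)^2 & 15 & 6
\end{array}
\]
We have $c_u=|X_u|$ if $K_u/L_u$ is cyclic or $S_u$ is trivial.
For $(2,4,8,8)$, the transposition acts as $-1$.
For $(2,6,6,6)$, the three subgroups of order two form one orbit.
For $(3,3,6,6)$, the two transpositions change the signs of the two
coordinates in a suitable basis.
For $(4,4,4,4)$, the twelve elements of order four are the classes of the
$e_i-e_j$. They form one orbit, so the orbits of subgroups are the six
isomorphism types.
The $c_u$ add up to $48$, the known number of reflexive $3$-simplices.
\end{example}

\section{Automorphisms, Picard group and Gorenstein index}

This section proves \cite[Theorems~2.1 and~3.3]{Gh} directly.
Let $G=\bigoplus C_i$ be a finite direct sum of cyclic groups.
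Call an automorphism of $G$ \emph{elementary} if it multiplies one coordinate
by a unit, or replaces one coordinate $x_i$ by $x_i+f(x_j)$, where $j\ne i$
and $f\in\Hom(C_j,C_i)$.

\begin{theorem}\label{thm:aut}
The group $\Aut(G)$ is generated by the elementary automorphisms.
\end{theorem}

The proof is the stable range argument known from Bass~\cite{Bass}.

\begin{proof}
We use induction on the number of finite summands.
If there is none, then $\Aut(G)=\GL_k(\Z)$ and the Euclidean algorithm applies.
Otherwise, let $C_i=\Z/\mu\Z$.
Write $\varphi\in\Aut(G)$ and $\psi\coloneqq\varphi^{-1}$ as matrices with
entries $\varphi_{jl},\psi_{jl}\in\Hom(C_l,C_j)$.
Composing with elementary automorphisms performs row and column operations.
In the ring $\Z/\mu\Z$ we have
\[
\psi_{ii}\varphi_{ii}+s=1,
\qquad
s\coloneqq\sum_{j\ne i}\psi_{ij}\varphi_{ji}.
\]
Let $t$ be the product of the primes that divide $\mu$ but not $\varphi_{ii}$.
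Each prime factor of $\mu$ divides exactly one of $\varphi_{ii}$ and $ts$, so
$\varphi_{ii}+ts$ is a unit.
Adding $t\psi_{ij}$ times row $j$ to row $i$ for all $j\ne i$ puts this unit
at the position $(i,i)$.
We scale it to $1$ and use it to clear the rest of row $i$ and column $i$.
What remains is an automorphism of $\bigoplus_{j\ne i}C_j$.
\end{proof}

If $G$ is in invariant factor form, then each nonzero $\Hom(C_j,C_i)$ is
generated by $1\mapsto1$, or by $1\mapsto|C_i|/|C_j|$ if $C_i$ is finite and
larger than $C_j$.
The elementary automorphisms are therefore powers of those listed in
\cite[Theorem~2.1]{Gh}, and that theorem follows.

Now let $Z$ be an fwps with invariant prime divisors $D_0,\dots,D_n$.
Write $\Cl(Z)=\Z\oplus\Gamma$ with $\Gamma$ finite, so that the classes
$\omega_i=(w_i,\eta_i)$ of the $D_i$ have $w_i>0$.
The \emph{Gorenstein index} $\iota(Z)$ is the order of the anticanonical class
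$\sum\omega_i$ in $\Cl(Z)/\Pic(Z)$.

\begin{theorem}\label{thm:pic}
With $\ell\coloneqq\lcm(w_i\ord(\eta_i);\ i=0,\dots,n)$, we have
\[
\Pic(Z)=\langle(\ell,0)\rangle,
\qquad
\iota(Z)=\lcm\Bigl(\frac{\ell}{\gcd(\ell,\sum w_i)},\
\ord\bigl(\textstyle\sum\eta_i\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
The $\omega_i$ generate $\Cl(Z)$. The affine toric charts $Z\setminus D_i$
cover $Z$ and have class group $\Cl(Z)/\langle\omega_i\rangle$ and trivial
Picard group, see \cite[Secs.~4.0--4.2]{CLS}.
Hence $\Pic(Z)=\bigcap\langle\omega_i\rangle$.

Let $\omega=(w,\zeta)$ lie in this intersection.
From $\omega=k_i\omega_i$ we get $w=k_iw_i$, and thus $w\omega_i=w_i\omega$.
So the endomorphisms $(x,\xi)\mapsto w\cdot(x,\xi)$ and
$(x,\xi)\mapsto x\cdot\omega$ of $\Cl(Z)$ agree on generators.
Evaluating both at $(1,0)$ gives $\omega=(w,0)$.
Finally, $(w,0)$ lies in $\langle\omega_i\rangle$ if and only if
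$w_i\ord(\eta_i)$ divides $w$.
This proves the first formula, and the second follows from
$\Cl(Z)/\Pic(Z)=\Z/\ell\Z\oplus\Gamma$.
\end{proof}

\begin{remark}
In \cite[Notation~3.2]{Gh}, the number $L$ is $\lcm(w_0,\dots,w_n)$, and $M$
is the least positive integer annihilating all $(L/w_i)\eta_i$.
Thus $\ell=LM$, and Theorem~\ref{thm:pic} is \cite[Theorem~3.3]{Gh}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
S.~Aleshin, \emph{An algorithm for generating all Berglund--H\"ubsch-type
Calabi--Yau orbifolds and their mirrors. Classification of maximal admissible
groups}, arXiv:2610.01957.

\bibitem{Bass}
H.~Bass, \emph{$K$-theory and stable algebra},
Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{B}
V.~V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau
hypersurfaces in toric varieties},
J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{B2}
V.~V.~Batyrev, \emph{Hodge theory of hypersurfaces in toric varieties and
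recent developments in quantum physics}, arXiv:2308.15187.

\bibitem{Ba}
A.~B\"auerle, \emph{Sharp volume and multiplicity bounds for Fano simplices},
arXiv:2308.12719.

\bibitem{Bi}
G.~Birkhoff, \emph{Subgroups of abelian groups},
Proc. London Math. Soc. (2) \textbf{38} (1935), 385--401.

\bibitem{Bu}
L.~M.~Butler, \emph{Subgroup lattices and symmetric functions},
Mem. Amer. Math. Soc. \textbf{112} (1994), no.~539.

\bibitem{Co}
H.~Conrads, \emph{Weighted projective spaces and reflexive simplices},
Manuscripta Math. \textbf{107} (2002), 215--227.

\bibitem{CLS}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Gh}
M.~Ghirlanda, \emph{A classification algorithm for reflexive simplices},
arXiv:2510.09131.

\bibitem{Gh2}
M.~Ghirlanda, \emph{A canonicity criterion for toric varieties and the
classification of canonical 4-simplices}, arXiv:2603.21198.

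\bibitem{KS3}
M.~Kreuzer and H.~Skarke, \emph{Classification of reflexive polyhedra in three
dimensions}, Adv. Theor. Math. Phys. \textbf{2} (1998), 853--871.

\bibitem{KS4}
M.~Kreuzer and H.~Skarke, \emph{Complete classification of reflexive polyhedra
in four dimensions}, Adv. Theor. Math. Phys. \textbf{4} (2000), 1209--1230.

\end{thebibliography}

\end{document}
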